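\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Fischer decompositions and Hilbert's tenth problem]{Fischer decompositions, harmonic divisors and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two classification problems in the theory of Fischer decompositions have no algorithmic solution. The first asks which polynomials divide a nonzero harmonic polynomial. For every recursively enumerable set $S$ of natural numbers we construct a pencil of real algebraic cones $Z_t$, defined over the integers, such that some nonzero harmonic function vanishes on $Z_t$ precisely when $t\in S$.

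The second is H. S. Shapiro's problem of finding the Fischer pairs for the space of entire functions. We prove that every linear differential operator with polynomial coefficients is, up to an invertible direct summand, a Fischer operator in two more variables. It follows that being a Fischer pair is an undecidable property.
\end{abstract}

\section{Introduction}

We write $\Pol(\C^d)$ for the polynomials in $d$ variables, $\Pol_m(\C^d)$ for the homogeneous ones (or \emph{forms}) of degree $m$, and $E(\C^d)$ for the entire functions. To a polynomial $Q$ we associate the constant coefficient operator $Q(D)$ and the polynomial $Q^*$ with conjugate coefficients. The following notion comes from \cite{Shap89}.

\begin{definition}
Let $E$ be $\Pol(\C^d)$ or $E(\C^d)$. Two nonzero polynomials form a \emph{Fischer pair} $(P,Q)$ for $E$ if every $f\in E$ can be written in exactly one way as
\begin{equation}\label{dec}
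f=P\cdot q+r\quad\text{with } q,r\in E \text{ and } Q(D)r=0.
\end{equation}
If only existence is required, we call $(P,Q)$ a \emph{weak Fischer pair}.
\end{definition}

For homogeneous $P$, the pair $(P,P^*)$ is a Fischer pair for the polynomials by Fischer's theorem, and for the entire functions by \cite[Theorem 1]{Shap89}. Aldaz and Render \cite{AlRe24} allow lower order terms in $P$, and obtain decompositions of entire functions of sufficiently small order. Shapiro also asked which other pairs have his property. Answers are known for special classes: Meril and Struppa \cite{MeSt85} treat $Q=z_1^k$, Render \cite{Rend08} treats $Q(D)=\Delta^k$ when the leading term of $P$ has degree $2k$ and is positive on the unit sphere, and Ebenfelt and Render \cite{EbRe08} obtain Diophantine conditions when $P$ defines a union of lines in the plane.

\vskip .2cm

The most studied operator is the Laplacian. Here uniqueness in (\ref{dec}) leads to an older question.

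\begin{definition}
A polynomial $\Psi$ is a \emph{harmonic divisor} if $\Delta(\Psi q)=0$ for some polynomial $q\ne0$.
\end{definition}

Brelot and Choquet \cite{BrCh54} proved that a nonconstant nonnegative polynomial is never a harmonic divisor. In the plane, the homogeneous harmonic divisors are the products of distinct real lines whose angles are rational multiples of $\pi$. In higher dimensions the quadratic case is studied by Agranovsky and Krasnov \cite{AgKr00}, and already the harmonic multiples of a circular cone in $\R^3$ raise delicate arithmetic questions, cf. \cite{MaWe19}.

A description of harmonic divisors is wanted in at least two other places. Khavinson and Shapiro \cite{KhSh92} conjectured that ellipsoids are the only bounded domains on which polynomial Dirichlet data always have polynomial solutions. When a solution has larger degree than its datum, the leading term of the equation of the boundary is a harmonic divisor. This is how the Brelot--Choquet theorem enters the partial solution in \cite{Rend08}, and the explicit description available in the plane is used in the recent proof of the planar case by Shao and Zhan \cite{ShZh26}. Secondly, a cone $Z\subset\R^d$ fails to be a set of injectivity for the spherical mean transform, that is, some nonzero compactly supported continuous function has zero mean on all spheres centered on $Z$, if and only if a nonzero harmonic form vanishes on $Z$, cf. \cite{AVZ99}, \cite{Agr15}.

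\vskip .2cm

Our main result shows that no effective description exists. Recall that $S\subset\N_0=\{0,1,2,\dots\}$ is \emph{recursively enumerable} if some algorithm lists its elements, and that there are such sets for which membership is undecidable.

\begin{theorem}\label{main}
Let $S\subset\N_0$ be recursively enumerable. There exist integers $d,k\ge2$ and forms $\Psi',\Psi''\in\Pol_k(\C^d)$ with integer coefficients such that, writing
\[
\Psi_t=\Psi'+t\Psi''\quad\text{and}\quad Z_t=\{x\in\R^d:\Psi_t(x)=0\},
\]
the following are equivalent for every real number $t$:

1) $t\in S$.

2) $\Psi_t$ is a harmonic divisor.

3) Some nonzero function, harmonic in a ball centered at $0$, vanishes on the part of $Z_t$ contained in that ball.

4) The decomposition $f=\Psi_t\, q+r$, $\Delta r=0$, of an entire function is not always unique.

5) Some polynomial $f$ has no decomposition $f=\Psi_t\, q+r$ into polynomials with $\Delta^{k-1}r=0$.
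\end{theorem}

\begin{corollary}\label{undec}
There are $d$ and $k$ such that no algorithm decides whether a form of degree $k$ in $d$ variables, with integer coefficients, is a harmonic divisor. The same holds for deciding whether its real zero set is a set of injectivity for the spherical mean transform. Moreover, for the harmonic divisors among these forms, no computable function of the coefficients bounds the least degree of a nonzero harmonic multiple.
\end{corollary}

The construction starts from a Diophantine equation and is explicit. Since the Riemann hypothesis is equivalent to the unsolvability of such an equation \cite{DMR76}, there is for instance a cone on which a nonzero harmonic function vanishes if and only if the Riemann hypothesis is false.

\vskip .2cm

Theorem \ref{main} deals with uniqueness and existence separately. Our second result concerns genuine Fischer pairs. It says that the \emph{Fischer operators} $q\mapsto Q(D)(Pq)$, in spite of their special form, exhibit all the kernels and cokernels of linear differential operators with polynomial coefficients.

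\begin{theorem}\label{univ}
Let $L$ be a linear differential operator on $\C^n$ with polynomial coefficients. There exist polynomials $P,Q$ in the variables $(x,y)\in\C^n\times\C^2$ such that $F(q):=Q(D)(Pq)$ has the following properties:

1) $F(q)=Lq$ for every entire function $q$ which does not depend on $y$.

2) $F$ maps $\{f\in E(\C^{n+2}):f(x,0)\equiv0\}$ bijectively onto itself.

In particular, $(P,Q)$ is a Fischer pair for $E(\C^{n+2})$ if and only if $L$ is a bijection of $E(\C^n)$.
\end{theorem}

\begin{corollary}\label{pairs}
Let $S$ be a recursively enumerable set of positive integers. There exist polynomials $P',P'',Q$ in $12$ variables, with integer coefficients, such that for $0<t\le1$ the pair $(P'+tP'',Q)$ is a Fischer pair for the entire functions if $1/t\notin S$, and is not even a weak Fischer pair if $1/t\in S$. Thus both properties are undecidable, already for one fixed operator $Q(D)$.
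\end{corollary}

From logic we use only the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}: for each recursively enumerable $S$ there is a polynomial $G$ with integer coefficients such that
\begin{equation}\label{dprm}
a\in S\iff G(a,m_1,\dots,m_N)=0\text{ for some }m_1,\dots,m_N\in\N_0.
\end{equation}
One can take $N=9$, by a theorem of Matiyasevich proved in \cite{Jon82}. Substituting the Euler operators $x_j\partial_j$ into $G$ is a known way of producing undecidable differential equations, cf. \cite{Adl69}, \cite{DeLi84}, and we use it to derive Corollary \ref{pairs} from Theorem \ref{univ}. That device needs variable coefficients and high order. In Theorem \ref{main} the operator is the Laplacian, and all the arithmetic has to be carried by the shape of the cone.

Finally we mention what is not proved here. The dimension in Theorem \ref{main} is large, and we obtain nothing about harmonic divisors in $\R^3$. The Khavinson--Shapiro conjecture for $d\ge3$ is not settled. And the pairs in Theorem \ref{univ} are not of the form $(P,P^*)$, so they have no bearing on Shapiro's conjecture about such pairs.

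\section{Basic properties of harmonic polynomials}

If $Q\ne0$, then $Q(D)$ maps each of the spaces $\Pol(\C^d)$ and $E(\C^d)$ onto itself. Hence (\ref{dec}) is always solvable if and only if the Fischer operator is surjective, and its solutions are unique if and only if this operator is injective, cf. \cite[Proposition 1]{MeSt85}.

Given a pair of variables $u=(u_1,u_2)$, we put $z=u_1+iu_2$ and $\bar z=u_1-iu_2$. The expressions $|z|^2$, $\re z^p$ and $\im z^p$ are regarded as polynomials in $u$. If $x$ denotes the remaining variables, we say that the monomial $z^i\bar z^jx^\alpha$ has \emph{frequency} $i-j$. The Laplacian preserves frequencies, so the frequency components of a harmonic polynomial are harmonic.

\begin{lemma}\label{freq}
A nonzero harmonic polynomial of frequency $p\ge0$ has the form
\[
z^p\Big(A(x)-\frac{|z|^2}{4(p+1)}\,\Delta A(x)+|z|^4B(|z|^2,x)\Big),\qquad A\ne0.
\]
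For frequency $-p$ the same holds with $\bar z^p$ in place of $z^p$. In both cases the polynomial vanishes on $\{u=0\}$ to order exactly $p$.
\end{lemma}

\begin{proof}
The polynomial $z^p\sum_j|z|^{2j}A_j(x)$ is harmonic if and only if $4(j+1)(j+1+p)A_{j+1}=-\Delta A_j$ for all $j\ge0$.
\end{proof}

The next lemma rests on the orthogonality relations behind the Brelot--Choquet theorem, cf. \cite{Rend08}.

\begin{lemma}\label{dual}
Let $d,k\ge2$. A real form $\Psi$ of degree $k$ is a harmonic divisor if and only if $q\mapsto\Delta^{k-1}(\Psi q)$ is not surjective on $\Pol(\C^d)$.
\end{lemma}

\begin{proof}
Write a form of degree $M$ as $U=\sum_i|x|^{2i}h_{M-2i}$, with harmonic forms $h_{M-2i}$. Then $\Delta^jU=\sum_{i\ge j}c_{i}|x|^{2i-2j}h_{M-2i}$ with constants $c_i>0$. Thus, on the unit sphere $\mathbb S^{d-1}$, the map $\Delta^j:\Pol_M\to\Pol_{M-2j}$ is the orthogonal projection followed by an invertible map. Consequently both
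\[
\Delta\circ\Psi:\Pol_m\to\Pol_{m+k-2}\quad\text{and}\quad\Delta^{k-1}\circ\Psi:\Pol_{m+k-2}\to\Pol_m
\]
have the same rank as the bilinear form $\int_{\mathbb S^{d-1}}\Psi qg$ on $\Pol_m\times\Pol_{m+k-2}$. So the first map is injective exactly when the second is surjective.
\end{proof}

\section{Harmonic multiples of a product of three quadrics}

The unknowns of a Diophantine equation will be represented by the degrees of a harmonic polynomial in separate blocks of variables. Linear relations between these degrees are easy to impose. The following proposition supplies a nonlinear one.

Consider three blocks $(z_1,z_2)\in\R^4$, $\zeta_1\in\R^2$ and $\zeta_2\in\R^2$, in complex notation, and set
\begin{equation}\label{Gamma}
\Gamma=\big(|z_1|^2-|z_2|^2\big)\cdot\im(z_1\bar\zeta_1)\cdot\im(z_2\bar\zeta_2).
\end{equation}

\begin{proposition}\label{gate}
Let $a,b\in\N_0$. The following are equivalent:

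1) $\Gamma$ divides a nonzero polynomial which is harmonic and homogeneous in each of the three blocks, of degrees $a+b+4$, $a$ and $b$ respectively.

2) $a,b\ge1$ and $(a-b)^2=a+b+4$.
\end{proposition}

\begin{proof}
Let $R=\alpha|z_1|^4+\beta|z_1|^2|z_2|^2+\gamma|z_2|^4\neq0$. The polynomial $z_1^az_2^bR$ is harmonic if and only if
\[
2(a+2)\alpha+(b+1)\beta=0\quad\text{and}\quad(a+1)\beta+2(b+2)\gamma=0,
\]
and the same is true if $z_1^a$ or $z_2^b$ is conjugated. These equations determine $R$ up to a factor. This $R$ is divisible by $|z_1|^2-|z_2|^2$ if and only if $\alpha+\beta+\gamma=0$, that is,
\begin{equation}\label{jacobi}
\frac{b+1}{2(a+2)}+\frac{a+1}{2(b+2)}=1,\quad\text{or equivalently,}\quad(a-b)^2=a+b+4.
\end{equation}
(This is the classical condition for the Jacobi polynomial $P_2^{(a,b)}$ to vanish at $0$.) Hence, if 2) holds, we obtain 1) from the polynomial
\[
R\cdot\im\big((z_1\bar\zeta_1)^a\big)\cdot\im\big((z_2\bar\zeta_2)^b\big).
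\]

Conversely, let $H$ be a polynomial as in 1). Since $\Gamma$ involves $\zeta_1$ and $\zeta_2$, we have $a,b\ge1$. Write $H=\zeta_1^aH_++\bar\zeta_1^aH_-$, where $H_\pm$ do not depend on $\zeta_1$ and are harmonic in $(z_1,z_2)$. As $H$ vanishes for $\zeta_1=z_1$, we have $z_1^aH_++\bar z_1^aH_-=0$. So $H_+=\bar z_1^aM$ and $H_-=-z_1^aM$ for some polynomial $M$.

Let $M_p\ne0$ be the component of $M$ of frequency $p$ in $z_1$. Then $\bar z_1^aM_p$ and $z_1^aM_p$ are harmonic, have frequencies $p-a$ and $p+a$, and vanish to the same order on $\{z_1=0\}$. By Lemma \ref{freq} we get $|p-a|=|p+a|$, so $p=0$. Therefore $H$ contains only the frequencies $\pm a$ in $z_1$, and by symmetry only the frequencies $\pm b$ in $z_2$.

Fix $\zeta_1,\zeta_2$ so that $H$ does not vanish identically, and take a nonzero component with fixed frequencies in $z_1$ and $z_2$. It is harmonic, has degree $a+b+4$, and is divisible by $|z_1|^2-|z_2|^2$. Up to conjugating $z_1$ or $z_2$, it has the form $z_1^az_2^bR$. Thus (\ref{jacobi}) holds.
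\end{proof}

Next we translate (\ref{dprm}) into the language of harmonic polynomials.

\begin{proposition}\label{encode}
Let $S\subset\N_0$ be recursively enumerable. There exist a product $\chi$ of copies of $\Gamma$ in disjoint sets of variables, and nonzero forms $\psi_1,\dots,\psi_r$ with the following properties. The forms $\psi_1,\dots,\psi_{r-1}$ have integer coefficients, $\psi_r=\psi'+t\psi''$ for quadratic forms $\psi',\psi''$ with integer coefficients, and a real number $t$ belongs to $S$ if and only if
\begin{equation}\label{system}
\begin{array}{c}
\text{there is a harmonic polynomial $A\ne0$, divisible by $\chi$,}\\
\text{such that $\psi_1A,\dots,\psi_rA$ are harmonic.}
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
Move the terms of $G$ with negative coefficients to the other side of the equation in (\ref{dprm}), and introduce a new unknown for each intermediate sum and product. Since $2mm'=(m+m')^2-m^2-m'^2$, we arrive at a system over $\N_0$ made of linear equations and equations $y=m^2$. The equation $y=m^2$ holds if and only if there are $a,b,c\in\N_0$ with
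\[
a=b+m+3,\qquad c=y+6m+9,\qquad c=a+b+4,
\]
\begin{equation}\label{quad}
a,b\ge1\quad\text{and}\quad(a-b)^2=c.
\end{equation}
For the existence, take $b=(n^2-n-4)/2$ with $n=m+3$. We use three new unknowns $(a,b,c)$ for each square, and call them a \emph{triple}. Then we add a duplicate $\ell_{j'}$ of every unknown $\ell_j$, together with the equation $\ell_j=\ell_{j'}$. Finally we add the equation $\ell_1=t$, where $\ell_1$ is the first argument of $G$. The result is a system of linear equations $E(\ell)=0$ and conditions (\ref{quad}) on disjoint triples, which is solvable in $\N_0$ if and only if $t\in S$.

To each unknown $\ell_j$ we assign a block of variables $x^{(j)}\in\R^{n_j}$, where $n_j=4$ if $\ell_j$ is the last member of a triple and $n_j=2$ otherwise. Let $\theta_j$ and $\Delta_j$ be the Euler operator and the Laplacian of this block. We also use one further variable $x_0$. Let $\chi$ be the product, over all triples $(a,b,c)$, of the polynomial (\ref{Gamma}), with $\zeta_1$, $\zeta_2$ and $(z_1,z_2)$ being the blocks of $a$, $b$ and $c$. The forms $\psi_\nu$ are $\psi_1=x_0$ and, for each linear equation $E(\ell)=e_0+\sum_je_j\ell_j=0$ of the system,
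\[
\psi_E=2e_0x_0^2+\sum_je_j\big(|x^{(j)}|^2-n_jx_0^2\big).
\]
The equation $\ell_1=t$ is listed last. If $A$ is harmonic then $\Delta(x_0A)=2\,\partial A/\partial x_0$, and if moreover $A$ does not depend on $x_0$, then
\begin{equation}\label{euler}
\Delta(\psi_EA)=4E(\theta)A.
\end{equation}

Suppose that $\ell$ solves the system. Multiply the polynomials given by Proposition \ref{gate} for the triples, and harmonic forms of degree $\ell_j$ in the remaining blocks. By (\ref{euler}), the product $A$ satisfies (\ref{system}).

Conversely, let $A$ satisfy (\ref{system}). Then $A$ does not depend on $x_0$, and $E(\theta)A=0$ for every $E$. In particular $(\theta_j-\theta_{j'})A=0$. The three polynomials $\Delta_jA$, $\Delta_{j'}A$ and $(\Delta-\Delta_j-\Delta_{j'})A$ add up to zero, and they lie in the eigenspaces of $\theta_j-\theta_{j'}$ with eigenvalues $-2$, $2$ and $0$. So they all vanish, and $A$ is harmonic in each block. Choose a nonzero component of $A$ which is homogeneous in each block, of degrees $\ell_j$ say. It is again harmonic in each block, and it is divisible by $\chi$, because $\chi$ is homogeneous in each block. The degrees satisfy all the equations $E(\ell)=0$. Freezing the variables outside the blocks of a given triple, we obtain (\ref{quad}) from Proposition \ref{gate}. Hence $t\in S$.
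\end{proof}

\section{Several conditions in a single divisor}

We now show that any condition of the type (\ref{system}) says that one explicit form is a harmonic divisor.

Let $\chi,\psi_1,\dots,\psi_r$ be nonzero real forms in the variables $x$, and put $\psi_0=1$. With two new variables $u$ and $z=u_1+iu_2$, set
\[
n=2r+5,\qquad g=\im z^n,\qquad g_\nu=\psi_\nu(x)\,\re z^{\nu+1}\quad(0\le\nu\le r).
\]
Choose nonconstant squarefree monomials $\mu,\mu_0,\dots,\mu_r$, in pairwise disjoint sets of further new variables $w$, so that
\begin{equation}\label{Theta}
\Theta=\mu(w)\,g+\sum_{\nu=0}^r\mu_\nu(w)\,g_\nu
\end{equation}
is homogeneous.

\begin{proposition}\label{and}
The form $\chi\Theta$ is a harmonic divisor if and only if (\ref{system}) holds.
\end{proposition}

\begin{proof}
If $A$ is as in (\ref{system}), then every term of $\Theta A$ is a product of harmonic polynomials in the separate variables $w$, $u$ and $x$. So $\Theta A$ is a harmonic multiple of $\chi\Theta$.

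For the converse, suppose that $\Theta q$ is harmonic, where $q\ne0$ is divisible by $\chi$. We proceed in three steps.

\vskip .2cm

\emph{Step 1: the variables $w$ act as parameters.} Give the variables of each of the monomials $\mu,\mu_0,\dots,\mu_r$ a weight equal to the reciprocal of its degree, and give $u$ and $x$ the weight $0$. Then $\Theta$ has pure weight $1$. The operator $\Delta_w$ lowers weights, while $\Delta_u+\Delta_x$ preserves them. So the part $\tilde q$ of $q$ of highest weight satisfies $(\Delta_u+\Delta_x)(\Theta\tilde q)=0$, and it is divisible by $\chi$.

Let $\mathcal Q$ be the finite dimensional space of polynomials in $(u,x)$ which are divisible by $\chi$ and have degree at most $\deg q$. Consider the set of all $(c,c_0,\dots,c_r)\in\C^{r+2}$ such that $(cg+\sum c_\nu g_\nu)q'$ is harmonic for some nonzero $q'\in\mathcal Q$. This set is closed. It contains $(\mu(w),\mu_0(w),\dots,\mu_r(w))$ whenever $\tilde q(w,\cdot)\ne0$, so it is dense. Hence it is all of $\C^{r+2}$.

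Put $h=g_0+\dots+g_r$ and fix a norm on $\mathcal Q$. For each $\varepsilon>0$ there is a unit vector $q_\varepsilon\in\mathcal Q$ such that $(g+\varepsilon h)q_\varepsilon$ is harmonic. In particular, $hq_\varepsilon$ is the sum of a harmonic polynomial and a multiple of $g$. The elements $q'$ of $\mathcal Q$ for which $hq'$ is such a sum form a linear subspace, which is closed. Letting $\varepsilon\to0$ along a subsequence, we obtain a nonzero element of $\mathcal Q$, again denoted by $q$, such that
\begin{equation}\label{firstorder}
\Delta(gq)=0\quad\text{and}\quad hq=W+gp,\quad\text{with }\Delta W=0,
\end{equation}
for some polynomials $W$ and $p$ in $(u,x)$.

\vskip .2cm

\emph{Step 2: the first condition in (\ref{firstorder}).} The harmonic polynomial $gq$ vanishes on the $n$ hyperplanes $\im z^n=0$, so it is odd with respect to each of them. Therefore
\[
gq=\sum_{j\ge1}\im(z^{jn})\,V_j(|z|^2,x),
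\]
where each $z^{jn}V_j$ is harmonic. In particular, all the frequencies of $q$ are multiples of $n$. Let $j$ be the least index with $V_j\ne0$. Divide by $g$ and restrict to $u=(\sigma,0)$. By Lemma \ref{freq},
\begin{equation}\label{qexp}
q(\sigma,0,x)=j\,\sigma^{(j-1)n}\Big(A-\frac{\sigma^2}{4(jn+1)}\,\Delta A+O(\sigma^3)\Big)
\end{equation}
for some polynomial $A=A(x)\ne0$. Since $\chi$ divides $q$, it divides $A$.

\vskip .2cm

\emph{Step 3: the second condition in (\ref{firstorder}).} Fix $\nu$ and put $e=\nu+1$, so that $n-2e\ge3$. The numbers $\pm1,\dots,\pm(r+1)$ are distinct modulo $n$. Keeping in $hq=W+gp$ only the frequencies congruent to $e$ modulo $n$, we get
\[
\tfrac12z^e\psi_\nu\,q=W'+gp',
\]
where $W'$ is harmonic and contains only such frequencies. Put $M=(j-1)n+e$. As $g$ vanishes for $u=(\sigma,0)$, formula (\ref{qexp}) gives
\begin{equation}\label{W1}
W'(\sigma,0,x)=\frac j2\,\sigma^M\Big(\psi_\nu A-\frac{\sigma^2}{4(jn+1)}\,\psi_\nu\,\Delta A+O(\sigma^3)\Big).
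\end{equation}

The absolute values of the possible frequencies of $W'$ are the distinct numbers
\[
e<n-e<n+e<2n-e<\cdots.
\]
By Lemma \ref{freq}, the smallest one that actually occurs equals the order of vanishing in $\sigma$ of $W'(\sigma,0,x)$, which is $M$. The next number in the list is $jn-e\ge M+3$. Hence, again by Lemma \ref{freq},
\begin{equation}\label{W2}
W'(\sigma,0,x)=\sigma^M\Big(B-\frac{\sigma^2}{4(M+1)}\,\Delta B+O(\sigma^3)\Big)
\end{equation}
for some polynomial $B=B(x)$. Comparing (\ref{W1}) with (\ref{W2}), we find $B=\frac j2\psi_\nu A$ and
\[
\frac{\Delta(\psi_\nu A)}{M+1}=\frac{\psi_\nu\,\Delta A}{jn+1}.
\]
For $\nu=0$ this gives $\Delta A=0$, because $M\ne jn$. Then for $\nu\ge1$ it gives $\Delta(\psi_\nu A)=0$. Thus $A$ satisfies (\ref{system}).
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Take $\chi,\psi_1,\dots,\psi_r$ from Proposition \ref{encode}, define $\Theta$ by (\ref{Theta}), and let $\Psi_t=\chi\Theta$. The degrees of the forms $\psi_\nu$ do not depend on $t$, so the same monomials serve for all $t$. Thus $\Psi_t=\Psi'+t\Psi''$, with integer forms $\Psi'$ and $\Psi''$. Propositions \ref{encode} and \ref{and} give the equivalence of 1) and 2). Lemma \ref{dual} gives that of 2) and 5).

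Uniqueness in 4) fails if and only if $\Psi_tq$ is harmonic for some entire $q\ne0$. Passing to homogeneous components, we see that this is equivalent to 2). It is also clear that 2) implies 3).

Assume 3). Since $Z_t$ is a cone, every homogeneous term in the Taylor series of the function vanishes on $Z_t$. So some harmonic form $H\ne0$ vanishes on $Z_t$, and we must show that $\Psi_t$ divides $H$. An irreducible real polynomial with a nonsingular real zero divides every polynomial vanishing on its real zero set, cf. \cite[Theorem 4.5.1]{BCR98}. The factors of $\chi$ are pairwise nonproportional quadratic forms of signature $(2,2)$, so they are of this kind.

It remains to check that $\Theta$ is of this kind too. Let $w_1$ be a variable occurring in $\mu$. Then $\Theta=w_1\Theta_1+\Theta_2$, where $\Theta_1=(\mu/w_1)g$ and $\Theta_2=\sum\mu_\nu g_\nu$ do not involve $w_1$. The variables of $\mu$ do not divide $\Theta_2$. A factor of $g$ dividing $\Theta_2$ would divide $g_0=u_1$, and $u_1$ does not divide $g$ because $n$ is odd. Hence $\Theta_1$ and $\Theta_2$ are coprime, and $\Theta$ is irreducible. Solving $\Theta=0$ for $w_1$ at a real point where $\Theta_1\ne0$, we obtain a nonsingular real zero. So 3) implies 2).
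\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
Apply Theorem \ref{main} to an undecidable set $S$ and $t\in\N_0$. The assertion about spherical means follows from the equivalence of 1) and 3), together with the criterion from \cite{AVZ99} quoted in the introduction. Whether a given form has a nonzero harmonic multiple of a given degree is a question of linear algebra. So a computable bound on that degree would allow us to decide membership in $S$.
\end{proof}

\section{Estimates for a pair of binary forms}

The proof of Theorem \ref{univ} uses a Fischer operator in two variables which annihilates the constants, and is invertible in all other degrees with uniform bounds. Fix an integer $b\ge3$ and define
\[
P_0=(2y_2-y_1)^b\,y_1^{b-1}(by_1+2y_2),\qquad Q_0=y_1^by_2^b,\qquad F_0(q)=Q_0(D)(P_0q),
\]
\[
W=(2y_2-y_1)^b\,\Pol_b(\C^2),\qquad W'=y_1^b\,\Pol_b(\C^2).
\]
Thus $P_0\in W$ and $Q_0\in W'$. For $w\in W$ and $w'\in W'$, the operator $q\mapsto w'(D)(wq)$ preserves each space $\Pol_s(\C^2)$.

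\begin{lemma}\label{pairing}
We have $Q_0(D)P_0=0$. Moreover, there are $w_1,\dots,w_{b-1}\in W$ and $w_1',\dots,w_{b-1}'\in W'$, with rational coefficients, such that
\[
w_i'(D)w_j=\delta_{ij},\qquad Q_0(D)w_j=0,\qquad w_i'(D)P_0=0.
\]
\end{lemma}

\begin{proof}
The coefficient of $y_1^by_2^b$ in $P_0$ is $b2^b-2b2^{b-1}=0$. For $0\le i,j\le b$, the number $\partial_1^{b+i}\partial_2^{b-i}\big[(2y_2-y_1)^by_1^{b-j}y_2^j\big]$ is zero if $i+j>b$ and nonzero if $i+j=b$. So the pairing $w'(D)w$ between the $(b+1)$-dimensional spaces $W'$ and $W$ is nondegenerate. Its restriction to the annihilators of $P_0$ in $W'$ and of $Q_0$ in $W$ therefore has rank $b-1$.
\end{proof}

We denote by $|q|$ the sum of the moduli of the coefficients of $q$.

\begin{lemma}\label{binary}
For every $s\ge1$, the operator $F_0$ is a bijection of $\Pol_s(\C^2)$. There are a constant $C\ge1$, depending only on $b$, and norms $\|\cdot\|_s$ on these spaces, such that
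\[
\big\|F_0^{-1}w'(D)(wq)\big\|_s\le C\,|w|\,|w'|\,\|q\|_s,\qquad\|F_0^{-1}q\|_s\le C^s|q|,\qquad|q|\le C^s\|q\|_s
\]
for all $q\in\Pol_s(\C^2)$, $w\in W$ and $w'\in W'$.
\end{lemma}

\begin{proof}
The letter $C$ stands for constants depending only on $b$. Put $m=s+2b$. We identify a binary form with a polynomial in $v$ by setting $y_1=1$, $y_2=v$. On forms of degree $m$, the operator $\partial_2$ becomes $d/dv$ and $\partial_1$ becomes $m-v\,d/dv$. Let $\mathcal V$ be the space of forms of degree $m$ divisible by $(2v-1)^b$.

The points $v=\frac12+\tau(\zeta-\frac12)$, with $0\le\tau\le1$ and $|\zeta|=1$, fill the closed unit disc. Define
\[
\|U\|=\max_{\tau,\zeta}|U(v)|\,e^{m(1-\tau)/4},\qquad\|q\|_s=\|(2v-1)^bq\|.
\]
By Cauchy's estimates on the unit circle, the coefficients of $U$ are bounded by $\|U\|$. As $|2v-1|\ge1$ on this circle, we get $|q|\le(s+1)\|q\|_s$. Also, $wq\in\mathcal V$ and $\|wq\|\le C|w|\,\|q\|_s$ for $w\in W$.

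For $U\in\mathcal V$ put
\[
KU(v)=\int_{1/2}^v\big(mU(\xi)-\xi U'(\xi)\big)\,d\xi=(m+1)\int_{1/2}^vU(\xi)\,d\xi-vU(v).
\]
Then $KU\in\mathcal V$ and $\partial_2KU=\partial_1U$. Integrating along the segment, we see that $\|\int_{1/2}^vU\|\le\frac6m\|U\|$, so $\|K\|\le8$. For $w'=\sum_{i=0}^bc_iy_1^{b+i}y_2^{b-i}$ it follows that
\begin{equation}\label{K}
w'(D)U=Q_0(D)\sum_ic_iK^iU,\qquad\Big\|\sum_ic_iK^iU\Big\|\le8^b|w'|\,\|U\|.
\end{equation}

For $j\le m$, let $T_j$ be the Taylor polynomial of $v^j$ at $\frac12$ of degree $b-1$, and let $\phi_j=v^j-T_j\in\mathcal V$. On the unit disc we have $|T_j|\le b(3m)^b2^{-j}$ and $|v|\le e^{-(1-\tau)/2}$. Since $e^{1/4}<\sqrt2$,
\[
\|\phi_j\|\le C^s\ \text{ for all }j\le m,\qquad\|\phi_j\|\le C\ \text{ for }s+b<j\le m.
\]
Furthermore, $Q_0(D)\phi_j=0$ if $j>s+b$, while for $b\le j\le s+b$ the form $Q_0(D)\phi_j$ is a positive integer times $v^{j-b}$. So every $q\in\Pol_s(\C^2)$ equals $Q_0(D)U$ for some $U\in\mathcal V$ with $\|U\|\le C^s|q|$. In view of this and of (\ref{K}), the lemma follows from the next claim.

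\vskip .2cm

\emph{For every $U\in\mathcal V$ there is a $q\in\Pol_s(\C^2)$ such that $F_0(q)=Q_0(D)U$ and $\|q\|_s\le C\|U\|$.}

\vskip .2cm

Subtracting from $U$ multiples of the $b$ polynomials $\phi_j$ with $j>s+b$, we obtain $U_1\in\mathcal V$ of degree at most $s+b$ in $v$, with $Q_0(D)U_1=Q_0(D)U$ and $\|U_1\|\le C\|U\|$. Let $v_1=-b/2$. The maximum principle outside the unit disc gives $|U_1(v_1)|\le|v_1|^{s+b}\|U_1\|$.

Put $\phi=\phi_{s+b+1}$. The quotient $\phi/(v-\frac12)^b$ is the polynomial part of $v^{s+1}(1-\frac1{2v})^{-b}$ at infinity. Hence
\[
\phi(v_1)=\big(v_1-\tfrac12\big)^bv_1^{s+1}\,\kappa_{s+1},\qquad\text{where }\kappa_j=\sum_{i=0}^j\binom{b+i-1}{i}\Big(-\frac1b\Big)^i.
\]
Here $\kappa_1=0$, and from $i=1$ on the terms alternate in sign and decrease strictly in modulus. So $\kappa_{s+1}\ge\kappa_3>0$ for $s\ge1$, and $|\phi(v_1)|\ge\kappa_3|v_1|^{s+b}$. Therefore
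\[
U_2=U_1-\frac{U_1(v_1)}{\phi(v_1)}\,\phi
\]
satisfies $\|U_2\|\le C\|U\|$ and $Q_0(D)U_2=Q_0(D)U$. It has degree at most $s+b+1$ in $v$ and is divisible by $(2v-1)^b(b+2v)$. Thus $U_2=P_0q$ with $q\in\Pol_s(\C^2)$. Since $|b+2v|\ge1$ on the unit disc, $\|q\|_s\le\|U_2\|$, and the claim is proved.
\end{proof}

\section{Fischer pairs for entire functions: proof of Theorem \ref{univ}}

In the variables $x$ we use weights of the kind familiar from the Goursat problem. For an integer $R\ge1$ and $\lambda\in\N_0^n$ set
\[
\omega_\lambda=\prod_{j=1}^n\prod_{i=1}^{\lambda_j}\min(i,R),\qquad\text{so that}\quad c_RR^{|\lambda|}\le\omega_\lambda\le R^{|\lambda|}
\]
for some $c_R>0$. We write $\alpha\le\gamma$ if $\alpha_j\le\gamma_j$ for all $j$, and $D^\alpha x^\beta$ for the operator $q\mapsto D^\alpha(x^\beta q)$. The operator $\Lambda=D^\gamma x^\gamma$ multiplies each monomial by a positive integer.

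\begin{lemma}\label{shift}
If $\alpha,\beta\le\gamma$, then $\Lambda^{-1}D^\alpha x^\beta$ maps $x^\lambda$ either to $0$, or to $c\,x^{\lambda'}$ with $\lambda'=\lambda+\beta-\alpha$ and $0<c\,\omega_{\lambda'}\le\omega_\lambda$.
\end{lemma}

\begin{proof}
It suffices to consider $n=1$. Then $1/c=(\lambda+\beta+1)\cdots(\lambda+\beta+\gamma-\alpha)$. If $\beta\le\alpha$, we have $c\le1$ and $\omega_{\lambda'}\le\omega_\lambda$. If $\beta>\alpha$, we have $\omega_{\lambda'}/\omega_\lambda\le(\lambda+1)\cdots(\lambda+\beta-\alpha)\le1/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Moving all derivatives to the left, write
\[
Lq=\sum_{\alpha\le\gamma}D^\alpha(p_\alpha q),
\]
where $\gamma$ is so large that the polynomials $p_\alpha$ contain only monomials $x^\beta$ with $\beta\le\gamma$. Choose $b\ge3$ larger than the number of multi-indices $\alpha\le\gamma$. Assign to these multi-indices distinct pairs $w_\alpha,w'_\alpha$ from Lemma \ref{pairing}. For $0<\varepsilon\le1$ define
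\begin{equation}\label{PQ}
\begin{split}
\varepsilon^2P&=P_0(y)\,x^\gamma+\varepsilon\sum_{\alpha\le\gamma}w_\alpha(y)\,p_\alpha(x),\\
Q&=Q_0(y)\,x^\gamma+\varepsilon\sum_{\alpha\le\gamma}w_\alpha'(y)\,x^\alpha.
\end{split}
\end{equation}
Both polynomials are homogeneous of degree $2b$ in $y$, so $F$ preserves the degree in $y$. For $q$ independent of $y$, Lemma \ref{pairing} gives $F(q)=Lq$. This proves 1).

Let $s\ge1$, and let $X_{R,s}$ be the Banach space of all series $q=\sum_\lambda q_\lambda(y)x^\lambda$, with $q_\lambda\in\Pol_s(\C^2)$, such that
\[
\|q\|_{R,s}=\sum_\lambda\|q_\lambda\|_s\,\omega_\lambda<\infty.
\]
On such series, $\varepsilon^2F_0^{-1}\Lambda^{-1}F=I+B$. Here $B$ is a fixed finite linear combination, with coefficients of size $O(\varepsilon)$, of operators
\[
\big(F_0^{-1}w'(D)\,w\big)\otimes\big(\Lambda^{-1}D^\alpha x^\beta\big),\qquad w\in W,\quad w'\in W',\quad\alpha,\beta\le\gamma.
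\]
By Lemmas \ref{binary} and \ref{shift}, we can fix a rational $\varepsilon$ such that $\|B\|\le\frac12$ on $X_{R,s}$ for all $R$ and all $s\ge1$.

Let $q$ be entire, with $q(x,0)\equiv0$ and $F(q)=0$. Its component of degree $s$ in $y$ belongs to $X_{1,s}$ and is annihilated by $I+B$. Hence $q=0$.

Next let $f$ be entire, with $f(x,0)\equiv0$. Write $f=\sum_{s\ge1}f_s$, where $f_s=\sum_\lambda f_{s,\lambda}(y)x^\lambda$ has degree $s$ in $y$. For each $R$ there is a constant $M_R$ such that $\sum_\lambda|f_{s,\lambda}|R^{|\lambda|}\le M_RR^{-s}$ for all $s$. The series
\[
q_s=\varepsilon^2\sum_{i\ge0}(-B)^iF_0^{-1}\Lambda^{-1}f_s
\]
converges in every $X_{R,s}$, and its sum satisfies $F(q_s)=f_s$. By Lemma \ref{binary}, its coefficients $q_{s,\lambda}$ satisfy
\[
c_R\sum_\lambda|q_{s,\lambda}|R^{|\lambda|}\le C^s\|q_s\|_{R,s}\le2M_R\,(C^2/R)^s.
\]
So $q=\sum_sq_s$ converges uniformly for $|x_j|\le R$ and $|y_j|\le R/(2C^2)$. Since $R$ is arbitrary, $q$ is entire, and $F(q)=f$. This proves 2). The last assertion of the theorem follows, because $E(\C^{n+2})$ is the direct sum of the two invariant subspaces appearing in 1) and 2).
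\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
Take $G$ as in (\ref{dprm}), with $N=9$. On $\C^{10}$ put $\theta_j=x_j\partial_j$ for $0\le j\le9$, and let
\[
L_t=t\theta_0-1+2G(\theta_0,\theta_1,\dots,\theta_9)^2,\qquad0<t\le1.
\]
This operator multiplies $x^\lambda$ by $t\lambda_0-1+2G(\lambda)^2$. The multiplier is at least $1$ if $G(\lambda)\ne0$, and equals $t\lambda_0-1$ otherwise. If $1/t\in S$, then some multiplier vanishes, and $L_t$ is neither injective nor surjective on $E(\C^{10})$. If $1/t\notin S$, the multipliers are bounded away from zero, and $L_t$ is bijective.

In the preceding proof, the same $\gamma$, $b$ and $\varepsilon$ serve for all $0<t\le1$, since the coefficients of the polynomials $p_\alpha$ stay bounded. These coefficients are affine functions of $t$ over the rationals. By (\ref{PQ}), $Q$ does not depend on $t$, and $P=P'+tP''$, where $P'$, $P''$ and $Q$ have rational coefficients. Clearing denominators completes the proof.
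\end{proof}

\end{document}
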